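\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Distance sets and $L^4$ averages]{Distance sets and $L^4$ averages of the Fourier transform in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser proved that a $(4,s)$-Salem set $E\subseteq\F_q^d$ with $\#E\geq Cq^{d/2}$ determines $\gtrsim\min\{q,q^{1-d}(\#E)^{4s}\}$ distances. For odd $d$ and $\#E\geq Cq^{d/2+1/3}$, we replace $q^{1-d}$ by $q^{(1-d)/2}$, which is optimal. This follows from an inverse theorem for arbitrary sets: in odd dimensions, a set with few distances lies, apart from $O(q^{d/2+1/3})$ points, in one degenerate affine subspace of dimension $(d+1)/2$. We deduce a conjecture of Cheong, Ge, Koh, Pham, Tran and Zhang for odd $d$ and $s$ near $1/4$. We also show that, for $d\geq3$, this conjecture is false wherever it predicts a threshold exponent below $d/2$. Our examples determine the true exponent, $(d+4)/(8s)$, for even $d\geq4$ and $1/4+1/d\leq s\leq1/2$.
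\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite fields distance problem asks how large $E\subseteq\F_q^d$ must be in order to determine a positive proportion of the $q$ possible distances. Iosevich and Rudnev \cite{IR} showed that $Cq^{(d+1)/2}$ points suffice, and Hart, Iosevich, Koh and Rudnev \cite{HIKR} showed that this exponent is sharp when $d$ is odd. Their example has a great deal of additive structure, and so one expects better results for sets with some Fourier decay. Fraser \cite{F} made this quantitative by measuring decay through $L^p$ averages. His estimate was later improved by Cheong, Ge, Koh, Pham, Tran and Zhang \cite{CGKPTZ}, who also conjectured the optimal threshold.

In this paper we find the optimal threshold in two ranges of the parameters. The conjecture turns out to be true in one and false in the other. The positive result comes from showing that, in odd dimensions, every set of size at least $Cq^{d/2+1/3}$ with few distances is concentrated on an affine subspace of the kind used in \cite{HIKR}. The negative result comes from sets whose distances have multiplicative structure, which additive energy does not detect.

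The paper is organised as follows. Section \ref{results} contains the main results (Theorems \ref{main}, \ref{inverse} and \ref{lower}), a comparison with earlier work, and some basic estimates. We prove the inverse theorem for $d=3$ in Section \ref{three} and for all odd $d$ in Section \ref{higher}, and we apply it to Salem sets in Section \ref{salem}. The examples are in Section \ref{examples}. Section \ref{open} records the cases which we do not settle.

\subsection{Background:~Fourier transforms and additive energy}

Throughout, $q$ is an odd prime power and $\chi$ is a non-trivial additive character of $\F_q$. We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of $q$, and $A\approx B$ if $A\lesssim B\lesssim A$. For $E\subseteq\F_q^d$ and $1\leq p<\infty$, put
\[
\widehat E(\xi)=q^{-d}\sum_{y\in E}\chi(-\xi\cdot y),\qquad
\|\widehat E\|_p=\Big(q^{-d}\sum_{\xi\neq0}|\widehat E(\xi)|^p\Big)^{1/p}.
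\]
As in \cite{F}, $E$ is \emph{$(p,s)$-Salem} if $\|\widehat E\|_p\lesssim q^{-d}(\#E)^{1-s}$. This is a property of a family of sets indexed by $q$, and constants in our conclusions may depend on $d$, $p$ and the constant in this inequality. Every set is $(4,1/4)$-Salem, and the range of interest for $p=4$ is $1/4\leq s\leq1/2$. The \emph{additive energy} $\Lambda(E)$ is the number of solutions of $x+y=z+w$ in $E$. By orthogonality,
\begin{equation}\label{energy}
\Lambda(E)=q^{4d}\|\widehat E\|_4^4+q^{-d}(\#E)^4.
\end{equation}

Write $|x|^2=x\cdot x$. The pinned and unpinned \emph{distance sets} are
\[
D_x(E)=\{|x-y|^2:y\in E\},\qquad D(E)=\bigcup_{x\in E}D_x(E).
\]
A vector $x$ is \emph{null} if $|x|^2=0$, and a subspace is \emph{totally isotropic} if all of its vectors are null.

Suppose $d=2m+1$ is odd. We use two standard facts. Every non-degenerate quadratic form on $\F_q^d$ is equivalent to a non-zero multiple of $|x|^2$, and the maximal totally isotropic subspaces $H$ have dimension $m$. We call a translate of $H^\perp$, for such an $H$, an \emph{exceptional flat}. It has $q^{(d+1)/2}$ points. On $H^\perp$ the form is a non-zero multiple of the square of a linear functional with kernel $H$. When $d=3$, the exceptional flats are the planes with a null normal vector.

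\section{Distance sets of $(4,s)$-Salem sets}\label{results}

Our starting point is \cite[Theorem 9.3]{F}: if $E\subseteq\F_q^d$ is $(4,s)$-Salem and $\#E\geq Cq^{d/2}$ with $C$ sufficiently large, then
\begin{equation}\label{fraser}
\#D(E)\gtrsim\min\big\{q,\ q^{1-d}(\#E)^{4s}\big\}.
\end{equation}
For somewhat larger sets in odd dimensions we obtain the optimal estimate of this type.

\begin{thm}\label{main}
Let $d\geq3$ be odd and suppose $E\subseteq\F_q^d$ satisfies $\#E\geq Cq^{d/2+1/3}$ with $C$ sufficiently large. If $E$ is $(4,s)$-Salem, then
\[
\#D(E)\gtrsim\min\big\{q,\ q^{(1-d)/2}(\#E)^{4s}\big\}.
\]
\end{thm}

Proposition \ref{flatexample} shows that this bound is attained, even for prime $q$. We deduce Theorem \ref{main} from the following result, which has no Fourier analytic hypothesis.

\begin{thm}\label{inverse}
There is an absolute constant $c>0$, and for each odd $d\geq3$ a constant $C_d$, with the following property. If $E\subseteq\F_q^d$ satisfies $\#D_x(E)\leq cq$ for all $x\in E$, then there is an exceptional flat $\Pi$ with
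\[
\#(E\setminus\Pi)\leq C_d\,q^{d/2+1/3}.
\]
\end{thm}

For $s\in[1/4,1/2]$, let $\tau(d,s)$ be the infimum of those $\beta$ such that all $(4,s)$-Salem sets $E\subseteq\F_q^d$ with $\#E\geq q^\beta$ satisfy $\#D(E)\gtrsim q$. By \eqref{fraser}, $\tau(d,s)\leq d/(4s)$. It was shown in \cite[Theorem 6]{CGKPTZ} that, for $d\geq2$,
\begin{equation}\label{known}
\tau(d,s)\leq\min\Big\{\frac{d+2}{4s+1},\ \frac{d+4}{8s}\Big\},
\end{equation}
and for $d\geq3$ the prediction of \cite[Conjecture 4]{CGKPTZ} is
\begin{equation}\label{conj}
\tau(d,s)=\frac{d+1}{8s}\quad(d\text{ odd}),\qquad
\tau(d,s)=\min\Big\{\frac d2,\ \frac{d+2}{8s}\Big\}\quad(d\text{ even}).
\end{equation}

\begin{thm}\label{lower}
Let $d\geq3$ and $s\in[1/4,1/2]$. Then
\[
\tau(d,s)\geq\min\Big\{\frac d2,\ \frac{d+3}{8s}\Big\}\quad(d\text{ odd}),\qquad
\tau(d,s)\geq\min\Big\{\frac d2,\ \frac{d+4}{8s}\Big\}\quad(d\text{ even}).
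\]
In particular, \eqref{conj} is false whenever the value it predicts is less than $d/2$.
\end{thm}

\begin{cor}\label{thresholds}
Let $d\geq3$ and $s\in[1/4,1/2]$.
\begin{enumerate}
\item If $d$ is odd and $s\leq\frac14+\frac1{4(3d+2)}$, then $\tau(d,s)=\frac{d+1}{8s}$. For odd $d$ and all larger $s$, $\tau(d,s)\leq\frac d2+\frac13$.
\item If $d$ is even and $s\geq\frac14+\frac1d$, then $\tau(d,s)=\frac{d+4}{8s}$.
\item If $d$ is odd and $s\geq\frac14+\frac3{4d}$, then $\frac{d+3}{8s}\leq\tau(d,s)\leq\frac{d+4}{8s}$. Moreover, $\tau(3,1/2)=3/2$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} gives $\tau(d,s)\leq\max\{\frac{d+1}{8s},\frac d2+\frac13\}$ for odd $d$, and Proposition \ref{flatexample} gives $\tau(d,s)\geq\frac{d+1}{8s}$. This proves (1). For (2) and (3), combine Theorem \ref{lower} with \eqref{known} and \eqref{fraser}.
\end{proof}

\subsection{Comparison with earlier work}

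The upper bound in Corollary \ref{thresholds}(1) is smaller than each of $(d+1)/2$, $d/(4s)$ and \eqref{known} when $1/4<s<1/4+2/(3d+2)$ and $d\geq5$, and when $1/4<s<9/22$ and $d=3$. In (2) and (3) the upper bounds are due to \cite{CGKPTZ,F} and the lower bounds are new. Related incidence estimates for Salem sets are in \cite{ST}.

In even dimensions, $Cq^{d/2+1/3}$ points force $\gtrsim q$ distances for arbitrary sets. This was proved by Zhang \cite{Z}, and again by Pham, Shen and Xue \cite{PSX} through a reduction to the plane. Over prime fields and in even dimensions, Pham, Shen, Tran and Xue \cite{PSTX} reach the exponent $d/2$ up to logarithmic factors. None of these statements can hold in odd dimensions. Theorem \ref{inverse} says that the exponent $d/2+1/3$ does hold there once a single exceptional flat is set aside. Inverse statements of a different kind, concluding with concentration on a variety of bounded degree, are discussed in \cite{SS}.

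Several ideas in our proofs come from elsewhere. Bisector energy was introduced by Lund, Sheffer and de Zeeuw \cite{LSZ}, and was applied to pinned distances in $\F_q^2$ in \cite{HLR,MPPRS}. Lemma \ref{beck} is in the spirit of Beck's theorem \cite{B}, and its proof uses Wolff's hairbrush argument \cite{W}. Lowering the dimension by slicing and taking an isotropic quotient is the method of \cite{PSX}. The main new step is the bound for the bisector energy in $\F_q^3$ in Section \ref{isosceles}.

\subsection{First observations}

From here to the end of Section \ref{salem}, $d=2m+1$ is odd. We call $E$ \emph{poor} if $\#D_x(E)\leq cq$ for all $x\in E$, where the absolute constant $c\leq1/8$ will be fixed in Proposition \ref{prop3}. Subsets of poor sets are poor. For $B\subseteq\F_q^d$ and $x\in\F_q^d$ put
\[
I_B(x)=\#\{(y,y')\in B^2:|x-y|^2=|x-y'|^2\}.
\]
By Cauchy--Schwarz, $I_B(x)\geq(\#B)^2/\#D_x(B)\geq(\#B)^2/q$ for non-empty $B$.

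\begin{lma}\label{second}
Let $A$ be a subset of an affine subspace $\Pi$, and suppose $\#D_x(B)\leq q/2$ for all $x\in A$. Suppose that for each $y\in B$ there are at most $k$ points $y'\in B$ such that $|x-y|^2=|x-y'|^2$ for all $x\in\Pi$. Then $(\#A)(\#B)\leq kq\,\#\Pi$.
\end{lma}

\begin{proof}
The function $x\mapsto|x-y|^2-|x-y'|^2$ is affine, so it vanishes either on all of $\Pi$ or on at most $\#\Pi/q$ points of $\Pi$. Hence
\[
\frac{(\#A)(\#B)^2}{q}\leq\sum_{x\in\Pi}\Big(I_B(x)-\frac{(\#B)^2}{q}\Big)\leq k(\#B)(\#\Pi).\qedhere
\]
\end{proof}

\begin{cor}\label{oneflat}
If $E$ is poor, then at most one exceptional flat contains more than $q^{d/2}$ points of $E$.
\end{cor}

\begin{proof}
Let $\Pi=v+H^\perp$ and $\Pi'=v'+H'^\perp$ be distinct exceptional flats. Suppose $y,y'\in\Pi'$ are equidistant from every point of $\Pi$. Then $y-y'\in H$. If $H\neq H'$, then $y-y'\in H\cap H'$, since the null vectors of $H'^\perp$ lie in $H'$. If $H=H'$, then $v-v'\notin H^\perp$ and
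\[
0=|v-y'|^2-|v-y|^2=2(y-y')\cdot(v-v').
\]
In both cases $y-y'$ lies in a fixed proper subspace of $H$. Lemma \ref{second} with $k=q^{m-1}$ gives $\#(E\cap\Pi)\,\#(E\cap\Pi')\leq q^d$.
\end{proof}

By removing that flat, we see that Theorem \ref{inverse} in dimension $d$ follows from the statement
\begin{equation}\label{goal}
\text{if $E$ is poor and $\#(E\cap\Pi)\leq q^{d/2}$ for all exceptional $\Pi$, then }\#E\leq C_dq^{d/2+1/3}.
\end{equation}

We also need two well-known estimates. Let $\eta$ be the quadratic character and $G$ the associated Gauss sum. Completing the square gives
\[
\sum_{|z|^2=0}\chi(z\cdot\xi)=q^{d-1}\mathbf 1_{\xi=0}+q^{-1}G^d\sum_{\lambda\neq0}\eta(\lambda)\chi\Big(-\frac{|\xi|^2}{4\lambda}\Big).
\]
The last term vanishes at $\xi=0$ and always has modulus at most $q^m$. So there are $q^{d-1}$ null vectors, of which $q^{d-2}+O(q^m)$ lie in any given hyperplane through $0$, and Plancherel's Theorem gives
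\begin{equation}\label{null}
\#\{(x,y)\in E^2:|x-y|^2=0\}\leq(\#E)^2/q+q^m\,\#E.
\end{equation}

Next let $P$ be a subset of the projective space $\mathbb P^n(\F_q)$, and put $\theta=(q^n-1)/(q^{n+1}-1)\leq1/q$. Counting the hyperplanes $\pi$ through one point and through two points (compare \cite{V}) gives
\begin{equation}\label{variance}
\sum_\pi\big(\#(P\cap\pi)-\theta\,\#P\big)^2\leq q^{n-1}\#P.
\end{equation}
In particular,
\begin{equation}\label{rich}
\sum_{\pi:\ \#(P\cap\pi)\geq2\#P/q}\big(\#(P\cap\pi)\big)^2\leq4q^{n-1}\#P.
\end{equation}

\section{Three dimensions}\label{three}

In this section we prove \eqref{goal} for $d=3$. All implicit constants are absolute.

\subsection{Planes and spheres}

A \emph{sphere} is a set $\{y:|y-v|^2=r\}$, where $r=0$ is allowed. For non-zero radius the next estimate goes back to \cite{HIKR}.

\begin{lma}\label{spheres}
If $E\subseteq\F_q^3$ is poor, then every sphere and every non-exceptional plane contains at most $2q^{3/2}$ points of $E$.
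\end{lma}

\begin{proof}
For a non-exceptional plane $\Pi$, apply Lemma \ref{second} with $A=B=E\cap\Pi$ and $k=1$.

Now let $B$ be the set of non-zero points of $E$ on a sphere, which we may assume is centred at $0$. Suppose first that $r\neq0$. For $y\in B$ we have $|x-y|^2=|x|^2+r-2x\cdot y$, so $\#D_{tx}(B)=\#D_x(B)$ for $t\neq0$. Apply Lemma \ref{second} with $\Pi=\F_q^3$, $k=1$ and $A=\F_q^*B$. Since $\#A\geq(q-1)\#B/2$, we get $(\#B)^2\leq3q^3$.

Suppose $r=0$. After a change of coordinates and a scaling, the form is $x_2^2-x_1x_3$. Fix representatives $v\in\F_q^2$ of the $q+1$ points of the projective line. Each non-zero null vector is uniquely $t(v_1^2,v_1v_2,v_2^2)$ with $t\neq0$, and the distance between two of them is $tt'\det(v,v')^2$.

Let $\psi$ range over the multiplicative characters, with $\psi(0)=0$. Let $f_\psi(v)$ be the sum of $\psi(t)$ over the points of $B$ with direction $v$, so that $\sum_{\psi,v}|f_\psi(v)|^2=(q-1)\#B$. If $\psi^2$ is non-trivial, then the matrix $\big(\psi^2(\det(v,v'))\big)_{v,v'}$ is $\sqrt q$ times a unitary matrix. Indeed, for $v\neq\tilde v$ the ratio $\det(v,v')/\det(\tilde v,v')$ takes each value in $\F_q^*$ exactly once. Each direction carries fewer than $q$ points of $B$, and so
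\[
\sum_{\psi^2\neq1}\sum_{x\in B}\Big|\sum_{y\in B}\psi(|x-y|^2)\Big|^2\leq q^2\sum_{\psi,v}|f_\psi(v)|^2\leq q^3\#B.
\]
The two remaining characters contribute at most $2(\#B)^3$, and the zero distance contributes at most $q^2$ to each $I_B(x)$. Therefore
\[
\frac{(\#B)^3}{cq}\leq\sum_{x\in B}I_B(x)\leq q^2\#B+\frac{2(\#B)^3+q^3\#B}{q-1}.
\]
If $\#B\geq q^{3/2}$, the right hand side is at most $6(\#B)^3/q$, which contradicts $c\leq1/8$.
\end{proof}

\subsection{Lines spanned by a set}

We say that $P$ \emph{spans} a line if the line contains at least two points of $P$.

\begin{lma}\label{beck}
There is an absolute constant $K$ with the following property. If $P\subseteq\mathbb P^3(\F_q)$ has at most $2q^{3/2}$ points in each plane, then all but at most $Kq^{3/2}$ points of $P$ lie on at least $3q^{5/4}$ lines spanned by $P$.
\end{lma}

\begin{proof}
The hypothesis passes to subsets, and in particular to the set of points for which the conclusion fails. So it suffices to find one good point when $N=\#P=\lceil Kq^{3/2}\rceil$. Write $k_\ell=\#(P\cap\ell)$ and $k_0=4(N/q)^{1/2}$. Call a line $\ell$ \emph{heavy} if $k_\ell\geq16q^{1/2}$, and \emph{medium} if $k_0\leq k_\ell<16q^{1/2}$. Let $X$ and $Y$ be the sums of $k_\ell^2$ over the heavy and the medium lines, respectively.

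We first bound $X$. For $x\in P$, let $\rho(x)$ be the sum of $k_\ell$ over the heavy lines through $x$, so that $\sum_x\rho(x)=X$. Fix a heavy line $\ell$ and a plane $\pi\supset\ell$, and put $P_\pi=(P\cap\pi)\setminus\ell$. Any other heavy line $\ell'\subset\pi$ contains at least $k_{\ell'}/2\geq2\#P_\pi/q$ points of $P_\pi$. By \eqref{rich} in the plane $\pi$, these lines satisfy $\sum k_{\ell'}^2\leq16q\,\#P_\pi$, and so $\sum k_{\ell'}\leq q^{1/2}\#P_\pi$. The sets $P_\pi$ are disjoint, so summing over $\pi$ gives
\[
\sum_{x\in P\cap\ell}\rho(x)\leq k_\ell^2+q^{1/2}N\leq k_\ell\,(q+1+N/16).
\]
Therefore
\[
\frac{X^2}{N}\leq\sum_{x\in P}\rho(x)^2=\sum_{\ell\text{ heavy}}k_\ell\sum_{x\in P\cap\ell}\rho(x)\leq X(q+1+N/16),
\]
and $X\leq N^2/8$ if $K$ is large.

To bound $Y$, consider a plane containing $n<2N/q$ points of $P$. If $\ell_1,\dots,\ell_j$ are medium lines in this plane and $j\leq\lceil k_0\rceil$, then
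\[
n\geq\sum_ik_{\ell_i}-\binom j2\geq\frac12\sum_ik_{\ell_i}.
\]
Since $k_0^2/2>n$, the case $j=\lceil k_0\rceil$ cannot occur. So the medium lines in this plane satisfy $\sum k_\ell\leq2n$, and hence $\sum k_\ell^2\leq32q^{1/2}n$. In a plane with $n\geq2N/q$ points we use $\sum k_\ell^2\leq2n^2$ and then \eqref{rich}. Each line lies in $q+1$ planes and each point in $q^2+q+1$, so
\[
(q+1)Y\leq32q^{1/2}(q^2+q+1)N+8q^2N.
\]
Thus $Y\lesssim q^{3/2}N$, and $Y\leq N^2/8$ if $K$ is large.

It follows that at least $N^2/2$ ordered pairs of distinct points of $P$ lie on lines with $k_\ell<k_0$. Some point therefore lies on at least $N/(2k_0)=(Nq)^{1/2}/8$ spanned lines, and this is at least $3q^{5/4}$ if $K$ is large.
\end{proof}

\subsection{Isosceles triangles}\label{isosceles}

A \emph{mirror} is a non-exceptional plane $\pi=\{f=0\}$, so that $f(x)=a\cdot x+b$ with $|a|^2\neq0$. The reflection in $\pi$ is $r_\pi y=y-2f(y)a/|a|^2$. Expanding gives
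\begin{equation}\label{reflect}
|x-r_\pi y|^2-|x-y|^2=\frac{4f(y)}{|a|^2}\,f(x).
\end{equation}
So, if $y\notin\pi$, then $\pi$ is the perpendicular bisector of $y$ and $r_\pi y$. Conversely, if $|y-y'|^2\neq0$, then the bisector of $y$ and $y'$ is a mirror whose reflection exchanges them.

\begin{prop}\label{prop3}
If $c$ is a sufficiently small absolute constant, then \eqref{goal} holds for $d=3$ with $C_3=1$.
\end{prop}

\begin{proof}
Suppose not. Passing to a subset, we may assume that $M=\#E=\lceil q^{11/6}\rceil$. By hypothesis and Lemma \ref{spheres}, every plane and every sphere contains at most $2q^{3/2}$ points of $E$. Let $I=\sum_{x\in E}I_E(x)$. Then $I\geq M^3/(cq)$, so it suffices to prove $I\lesssim M^3/q$.

\emph{Step 1: reduction to bisector energy.}
Triples $(x,y,y')$ with $y=y'$ contribute $M^2$ to $I$. By \eqref{null}, those with $y\neq y'$ and $|y-y'|^2=0$ contribute $\lesssim qM\cdot q^{3/2}$, since $x$ must lie in a plane determined by $y$ and $y'$. Both quantities are $\lesssim M^3/q$. The other triples contribute $\sum_\pi w(\pi)\,\#(E\cap\pi)$, where $\pi$ runs over the mirrors and
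\[
w(\pi)=\#\{y\in E\setminus\pi:r_\pi y\in E\}.
\]
Note that $\sum_\pi w(\pi)\leq M^2$. Write $\mathcal B=\sum_\pi w(\pi)^2$ for the bisector energy. By \eqref{variance} and Cauchy--Schwarz,
\begin{equation}\label{step1}
I\lesssim M^3/q+(q^2M\mathcal B)^{1/2}.
\end{equation}

\emph{Step 2: the mirrors of a segment span many lines.}
For $\sigma=(y,z)\in E^2$, let $R_\sigma$ be the set of mirrors $\pi$ with $y,z\notin\pi$ and $r_\pi y,r_\pi z\in E$. Then $\mathcal B=\sum_\sigma\#R_\sigma$, and the terms with $y=z$ contribute at most $M^2$.

Regard mirrors as points of the projective space $\mathbb P^3$ of non-zero affine functions $f(x)=a\cdot x+b$ modulo scalars. A plane in this space has the form $\{f:f(v)=0\}$ or $\{f:a\cdot e=0\}$ with $e\neq0$. As $\pi$ varies in such a plane, $r_\pi y$ stays on the sphere through $y$ with centre $v$, or on the plane through $y$ with normal $e$. The map $\pi\mapsto r_\pi y$ is injective on $R_\sigma$. Hence $R_\sigma$ has at most $2q^{3/2}$ points in each plane of $\mathbb P^3$, and Lemma \ref{beck} applies.

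Let $y\neq z$. The functions vanishing at both $y$ and $z$ form a line in $\mathbb P^3$ which is disjoint from $R_\sigma$. Call a line $L\subset\mathbb P^3$ \emph{transverse} to $\sigma$ if it does not meet this line. At most $q+1$ lines through a given point of $R_\sigma$ fail to be transverse. So all but $Kq^{3/2}$ points of $R_\sigma$ lie on at least $q^{5/4}$ transverse lines spanned by $R_\sigma$. Summing over $\sigma$,
\begin{equation}\label{step2}
\mathcal B\lesssim q^{3/2}M^2+q^{-5/4}S,\qquad\text{where}\quad S=\sum_{\sigma:\,y\neq z}\ \sum_{\substack{L\text{ transverse to }\sigma\\ \#(L\cap R_\sigma)\geq2}}\#(L\cap R_\sigma).
\end{equation}

\emph{Step 3: $S\leq4MI$.}
Fix a line $L\subset\mathbb P^3$. Let $G_L$ be the graph whose vertices are the $\sigma=(y,z)\in E^2$ with $y\neq z$ to which $L$ is transverse, and in which $\sigma$ is joined to $r_\pi\sigma=(r_\pi y,r_\pi z)$ for each $\pi\in L\cap R_\sigma$. This is well defined. Indeed, if $\pi=\{f=0\}$ and $g$ is affine, then $g\circ r_\pi-g$ is a multiple of $f$. So composition with $r_\pi$ preserves $L$, and $L$ is transverse to $r_\pi\sigma$. The degree of $\sigma$ is $\#(L\cap R_\sigma)$.

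Let $n_L(\sigma')$ be the number of vertices other than $\sigma'$ which have a common neighbour with $\sigma'$. Consider the edges which have an endpoint of degree at least $2$, and assign each of them to an endpoint of minimal degree. If the edge $\sigma\sigma'$ is assigned to $\sigma'$, then
\[
n_L(\sigma')\geq\deg\sigma-1\geq\tfrac12\deg\sigma\geq\tfrac12\deg\sigma'.
\]
So at most $2n_L(\sigma')$ edges are assigned to $\sigma'$. Consequently
\[
S=\sum_L\ \sum_{\deg\sigma\geq2}\deg\sigma\leq4\sum_L\sum_{\sigma'}n_L(\sigma').
\]

Suppose distinct vertices $(y_1,z_1)$ and $(y_2,z_2)$ of $G_L$ have the common neighbour $(y,z)$, via mirrors $\{f_1=0\}$ and $\{f_2=0\}$ with normals $a_1$ and $a_2$. Then $f_1,f_2$ span $L$, and $|y_1-z_1|^2=|y_2-z_2|^2$. By \eqref{reflect},
\begin{align*}
|x-y_1|^2-|x-y_2|^2&=\frac{4f_1(y)}{|a_1|^2}f_1(x)-\frac{4f_2(y)}{|a_2|^2}f_2(x),\\
|x-z_1|^2-|x-z_2|^2&=\frac{4f_1(z)}{|a_1|^2}f_1(x)-\frac{4f_2(z)}{|a_2|^2}f_2(x).
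\end{align*}
Transversality says that $f_1(y)f_2(z)\neq f_2(y)f_1(z)$, so the two functions on the left span $L$. Thus $(y_1,z_1,y_2,z_2)$ determines $L$, and
\[
S\leq4\,\#\{(y_1,z_1,y_2,z_2)\in E^4:|y_1-z_1|^2=|y_2-z_2|^2\}\leq4MI,
\]
where the last step is Cauchy--Schwarz.

\emph{Step 4: conclusion.}
Combining Step 3 with \eqref{step1} and \eqref{step2} gives
\[
I\lesssim M^3/q+q^{7/4}M^{3/2}+q^{3/8}MI^{1/2},
\]
and hence $I\lesssim M^3/q+q^{7/4}M^{3/2}+q^{3/4}M^2$. Since $M\geq q^{11/6}$, this is $\lesssim M^3/q$, as required.
\end{proof}

\section{Higher dimensions}\label{higher}

We lower the dimension by two at a time. The difficulty is that a slice of $E$ might concentrate on an exceptional flat even though $E$ does not. To rule this out we keep track of the Gram determinant
\[
\Gamma(x,y,z)=|y-x|^2|z-x|^2-\big((y-x)\cdot(z-x)\big)^2.
\]
This is a symmetric function of the three distances between $x$, $y$ and $z$, and it has degree at most $2$ in each point. Call a triple \emph{degenerate} if $\Gamma$ vanishes on it. All triples in an exceptional flat are degenerate.

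\begin{lma}\label{triangles}
Let $0<\eps<1/2$ and $J=\binom{d+2}{2}$. Every non-empty $E\subseteq\F_q^d$ has a subset $F$ with $\#F\geq\eps^J\#E$ which satisfies one of the following:
\begin{enumerate}
\item at most $3\eps(\#F)^3$ triples in $F^3$ are degenerate;
\item $\#F\leq q^m$, or $F$ lies in an exceptional flat.
\end{enumerate}
\end{lma}

\begin{proof}
Start with $F=E$. If a polynomial of degree at most $2$ vanishes on at least $\eps\#F$ points of $F$, but not on all of $F$, replace $F$ by its intersection with the zero set. Each such step enlarges the space of polynomials of degree at most $2$ vanishing on $F$, so the process stops after at most $J$ steps.

If $\Gamma(x_0,y_0,z_0)\neq0$ for some triple in the final set $F$, then we may vary the three points one at a time, each time excluding a proportion at most $\eps$ of $F$. This gives (1).

Otherwise, translate so that $0\in F$. Then $(y\cdot z)^2=|y|^2|z|^2$ on $F\times F$. We claim that the form has rank at most $1$ on the span $U$ of $F$. This is clear if every point of $F$ is null. If not, choose $y_0\in F$ with $\kappa=|y_0|^2\neq0$ and put $t(z)=y_0\cdot z$. Then $|z|^2=t(z)^2/\kappa$ and $y\cdot z=\pm t(y)t(z)/\kappa$ for $y,z\in F$. For fixed $y$, one of these two linear equations in $z$ holds on at least half of $F$, and hence on all of $F$. Taking $z=y$ shows that the sign is $+$, unless $t(y)=0$, when the sign is irrelevant. This proves the claim.

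The radical of $U$ is totally isotropic and has codimension at most $1$ in $U$. So either $\dim U\leq m$, or the radical is a maximal totally isotropic subspace $H$ and $U=H^\perp$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
The case $d=3$ follows from Proposition \ref{prop3}. Let $d\geq5$ and assume the theorem in dimension $d-2$. We prove \eqref{goal}. By enlarging $C_d$ at the end, we may assume that $q$ is large in terms of $d$.

Put $\eps=1/2000$, and suppose $E$ satisfies the hypotheses of \eqref{goal} and has at least $8\eps^{-J}C_{d-2}q^{d/2+1/3}$ points. Pass to a subset of the smallest such size and apply Lemma \ref{triangles}. We obtain a poor set $F$ whose size $M$ satisfies
\[
8C_{d-2}\,q^{d/2+1/3}\leq M\leq q^{m+1}.
\]
Alternative (2) would force $M\leq q^{d/2}$, so $F$ has at most $3\eps M^3$ degenerate triples.

Choose a non-zero null vector $h$ and an element $t\in\F_q$ uniformly and independently, and let $F'=\{x\in F:x\cdot h=t\}$. We make three estimates.

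First, each point of $F$ lies in $F'$ with probability $1/q$. Two distinct points both do so with probability $q^{-2}(1+O(q^{-1}))$, by the count of null vectors in a hyperplane and the assumption $d\geq5$. The variance of $\#F'$ is therefore $O(M/q+M^2/q^3)$, and $\#F'\geq3M/(4q)$ with probability $1-o(1)$.

Second, by \eqref{null}, the expected number of ordered pairs of distinct points of $F'$ which differ by a multiple of $h$ is $\lesssim q^mM\cdot q^{1-d}=M/q^m$. Since $m\geq2$, there are at most $M/(4q)$ such pairs with probability $1-o(1)$.

Third, a non-collinear triple can lie in $F'$ only if $h$ belongs to a given subspace of dimension $d-2>m$. This subspace is not totally isotropic, so it has at most $2q^{d-3}$ null vectors. The triple therefore lies in $F'$ with probability at most $3q^{-3}$. Collinear triples, including those with repeated points, contribute $O(M^2/q)=o((M/q)^3)$ in expectation. So the expected number of degenerate triples in $F'$ is at most $10\eps(M/q)^3$, and with probability at least $1/2$ there are at most $(M/q)^3/100$.

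Fix $h$ and $t$ for which all three events occur. Translate $F'$ into $h^\perp$ and project to $h^\perp/\F_qh$. This is a non-degenerate quadratic space of dimension $d-2$, and the projection preserves distances. It is injective on a subset of $F'$ with at least $M/(2q)$ points, whose image is poor. By induction, all but
\[
C_{d-2}\,q^{(d-2)/2+1/3}\leq M/(8q)
\]
points of this image lie in one exceptional flat. Hence $F'$ has at least $(M/q)^3/64$ degenerate triples, a contradiction.
\end{proof}

\section{Application to Salem sets}\label{salem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $E$ is poor and that $C\geq2C_d$. By Theorem \ref{inverse}, some exceptional flat $v+H^\perp$ contains a subset $F\subseteq E$ with $\#F\geq\#E/2$. The form takes each value at most $2q^m$ times on $H^\perp$, so $\#(F-F)\leq2q^m\#D(E)$. By Cauchy--Schwarz and \eqref{energy},
\[
(\#F)^4\leq\#(F-F)\,\Lambda(E)\lesssim q^m\,\#D(E)\big((\#E)^{4-4s}+q^{-d}(\#E)^4\big).
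\]
Therefore $\#D(E)\gtrsim\min\{q^{-m}(\#E)^{4s},q^{m+1}\}$, as required.
\end{proof}

Above the threshold, the conclusion holds for pinned distances and for every $p\geq2$.

\begin{cor}\label{allp}
Let $d\geq3$ be odd and $2\leq p<\infty$. Suppose $E\subseteq\F_q^d$ is $(p,s)$-Salem and satisfies $\#E\geq Cq^{d/2+1/3}$ and $(\#E)^{ps}\geq Cq^{(d+1)/2}$ with $C$ sufficiently large. Then $\#D_x(E)\gtrsim q$ for some $x\in E$.
\end{cor}

\begin{proof}
Suppose $E$ is poor, so that $q\geq1/c\geq8$. At least half of $E$ lies in one coset of some $H^\perp$. By orthogonality,
\[
\sum_{\xi\in H\setminus\{0\}}|\widehat E(\xi)|^2\geq q^{-2d}(\#E)^2\,(q^m/4-1)\geq q^{m-2d}(\#E)^2/8.
\]
H\"older's inequality then gives $\|\widehat E\|_p^p\gtrsim q^{m-d}(q^{-d}\#E)^p$. Thus $(\#E)^{ps}\lesssim q^{m+1}$, which is a contradiction for large $C$.
\end{proof}

Taking $p$ large, we see that any uniform bound $|\widehat E(\xi)|\lesssim q^{-d}(\#E)^{1-s}$ for $\xi\neq0$, with $s>0$ however small, lowers the exponent $(d+1)/2$ to $d/2+1/3$.

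\section{Examples}\label{examples}

In each example we construct a set $X$ with few distances for which
\[
N(X)=(\#X)^4/\Lambda(X)
\]
is large, and then pass to a random subset.

\begin{lma}\label{sample}
Let $X\subseteq\F_q^d$ and $s\leq1/2$. If $M\leq\#X$ is a positive integer with $M^{4s}\lesssim N(X)$, then $X$ has a $(4,s)$-Salem subset of size $M$.
\end{lma}

\begin{proof}
Choose $E\subseteq X$ of size $M$ uniformly at random. Any $j$ given points lie in $E$ with probability at most $(M/\#X)^j$. There are at most $2M^2$ solutions of $x+y=z+w$ in $E$ with $x\in\{z,w\}$. Since $q$ is odd, every other solution has at least three distinct entries, and at most $2(\#X)^2$ solutions in $X$ have exactly three. So the expectation of $\Lambda(E)$ is at most $M^4/N(X)+4M^2\lesssim M^{4-4s}$. Now apply \eqref{energy}.
\end{proof}

\subsection{Progressions in an exceptional flat}

The following example is essentially that of \cite{HIKR} and \cite{CGKPTZ}. We include it to show that Theorem \ref{main} is sharp.

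\begin{prop}\label{flatexample}
Let $d=2m+1$, let $q$ be prime, and let $s\in[1/4,1/2]$. For each positive integer $M$ with $M^{4s}\leq q^{m+1}$ there is a $(4,s)$-Salem set of size $M$ with at most $L=\lceil q^{-m}M^{4s}\rceil$ distances.
\end{prop}

\begin{proof}
Take $e\in H^\perp\setminus H$ and $X=H+\{e,2e,\dots,Le\}$. Then $\#D(X)\leq L$ and $N(X)\geq\#X=q^mL\geq M^{4s}\geq M$. Apply Lemma \ref{sample}.
\end{proof}

\subsection{A twisted cone in four dimensions}

Here we use the Frobenius map to force all non-zero distances into a coset of a multiplicative subgroup of large index.

\begin{prop}\label{cone}
Let $q=q_0^{2n}$, where $q_0$ is an odd prime power and $n\geq1$. There is $X\subseteq\F_q^4$ with
\[
\#X\approx q^2/q_0,\qquad\#D(X)\lesssim q/q_0,\qquad N(X)\gtrsim q^4/q_0^8.
\]
\end{prop}

\begin{proof}
Since $-1$ is a square in $\F_q$, we may identify $\F_q^4$ with the space of $2\times2$ matrices in such a way that the quadratic form is the determinant. For a matrix or column vector $g$, let $g^*$ be obtained by transposing and raising each entry to the power $q_0$. Then $(gh)^*=h^*g^*$. Put
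\[
X=\{xx^*:x\in\F_q^2\setminus\{0\}\}.
\]
We have $xx^*=yy^*$ exactly when $y=tx$ with $t^{q_0+1}=1$. Since $q_0+1$ divides $q-1$, it follows that $\#X=(q^2-1)/(q_0+1)$. If $g$ is the matrix with columns $x$ and $y$, then
\[
\det(xx^*-yy^*)=\det\big(g\operatorname{diag}(1,-1)g^*\big)=-(\det g)^{q_0+1}.
\]
Hence $\#D(X)\leq1+(q-1)/(q_0+1)$.

The quantity $(q_0+1)^4\Lambda(X)$ is the number of pairs of matrices $g,h$ with non-zero columns and $gg^*=hh^*$. We count these in three cases.

If $g$ is invertible, then $k=g^{-1}h$ satisfies $k^*=k^{-1}$, and so $k^{**}=k$. The entries of $k$ therefore lie in $\F_{q_0^2}$, and there are at most $q_0^8q^4$ such pairs.

If $g$ is singular, then so is $h$. When $gg^*\neq0$, all four columns lie in the column space of $gg^*$, which is a line. Once the line and three columns are chosen, there are at most $q_0+1$ choices for the fourth. This gives $\lesssim q_0q^4$ pairs.

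When $gg^*=0$, the second column of each matrix is $t$ times the first for some $t$ with $t^{q_0+1}=-1$. This gives $\lesssim q_0^2q^4$ pairs.

Altogether $\Lambda(X)\lesssim q_0^4q^4$, as required.
\end{proof}

\subsection{Rotating a sphere over a subfield}

The next example is a finite analogue of the Lie sphere $\{e^{i\theta}y:y\in S^2\}\subseteq\mathbb C^3$.

\begin{prop}\label{lie}
Let $0<\delta<1$ and $q=q_0^2$. There is $X\subseteq\F_q^3$ with
\[
\#X\approx q^{(3-\delta)/2},\qquad\#D(X)\lesssim q^{1-\delta/2},\qquad N(X)\gtrsim q^{3-2\delta}.
\]
\end{prop}

\begin{proof}
Write $\bar u=u^{q_0}$, and apply this to vectors coordinatewise. Let $\gamma$ generate the group $T=\{u\in\F_q:u\bar u=1\}$, which has order $q_0+1$. Put
\[
S=\{y\in\F_{q_0}^3:|y|^2=1\},\qquad U=\{\gamma^j:1\leq j\leq q_0^{1-\delta}\},\qquad X=US.
\]
Since $\#S\approx q_0^2$ and $T\cap\F_{q_0}=\{\pm1\}$, we have $\#X\approx q_0^{3-\delta}$. For $u,v\in U$ and $y,y'\in S$,
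\[
|uy-vy'|^2=uv\,(u/v+v/u-2y\cdot y')\in UU\,\F_{q_0}.
\]
Hence $\#D(X)\lesssim q_0^{2-\delta}$.

It remains to show that $Y=TS\supseteq X$ satisfies $\Lambda(Y)\lesssim q_0^6$. Let $r(z)$ count the representations $z=x+x'$ with $x,x'\in Y$. If $x=uy$, then $a=u^{-2}\in T$ satisfies $\bar x=ax$ and $|x|^2=1/a$. Define $a'$ from $x'$ in the same way, so that $\bar z=ax+a'x'$. Put $A=|z|^2$ and $B=z\cdot\bar z$, and note that $|\bar z|^2=\bar A$.

Suppose $a\neq a'$. Then $(a'-a)x=a'z-\bar z$, so $z$, $a$ and $a'$ determine $x$. Applying the quadratic form to this identity, and to the corresponding one for $x'$, gives
\[
(a-a')^2=a(Aa'^2-2Ba'+\bar A)=a'(Aa^2-2Ba+\bar A).
\]
The second equality reduces to $Aaa'=\bar A$, and the first then becomes
\[
(a+a')^2-4aa'=\bar A(a+a')-2Baa'.
\]
If $A\neq0$, then $aa'$ is determined and $a+a'$ takes at most two values, so there are at most four pairs $(a,a')$. If $A=0$, there are at most two values of $a'$ for each $a$, and so $O(q_0)$ pairs.

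Suppose $a=a'$. Since $S=-S$, we may write $x=uy$ and $x'=uy'$, so that $z\in T\F_{q_0}^3$. If $z\neq0$, then $\bar z=az$ determines $u$ up to sign. The equation $y+y'=z/u$ then confines $y$ to a plane section of $S$, which has $O(q_0)$ points.

Thus $r(z)\leq4$ unless $z$ is null or lies in $T\F_{q_0}^3$. There are $O(q_0^4)$ such $z$, and the non-zero ones satisfy $r(z)\lesssim q_0$. Finally, $r(0)\leq\#Y\lesssim q_0^3$. Therefore
\[
\Lambda(Y)=\sum_zr(z)^2\lesssim(\#Y)^2+q_0^6\lesssim q_0^6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $d_0=4$ if $d$ is even and $d_0=3$ if $d$ is odd. Let $X\subseteq\F_q^{d_0}$ be given by Proposition \ref{cone} with $n$ large and fixed, or by Proposition \ref{lie} with $\delta$ small and fixed, and let $q_0\to\infty$. Since $-1$ is a square in $\F_q$, the space $\F_q^{d-d_0}$ contains a totally isotropic subspace $H$ of dimension $(d-d_0)/2$. The set $X\times H\subseteq\F_q^d$ has the same distances as $X$, and $N(X\times H)=N(X)\,\#H$. So, for any given $\eps>0$, we obtain a family with
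\[
\#D(X\times H)=o(q),\qquad\#(X\times H)\geq q^{d/2-\eps},\qquad N(X\times H)\geq q^{(d+d_0)/2-\eps}.
\]
If $\beta<\min\{d/2,(d+d_0)/(8s)\}$ and $\eps$ is small enough, Lemma \ref{sample} provides $(4,s)$-Salem subsets of size $\lceil q^\beta\rceil$. These have $o(q)$ distances, and so $\tau(d,s)\geq\beta$.
\end{proof}

\section{What remains open}\label{open}

We have not determined $\tau(d,s)$ for all $d$ and $s$. For even $d\geq4$ the remaining range is $s<1/4+1/d$, and its endpoint $s=1/4$ is the distance problem for arbitrary sets over arbitrary finite fields. For odd $d$ the remaining range is $s>1/4+1/(4(3d+2))$, apart from the case $(d,s)=(3,1/2)$.

We do not know whether the exponent $1/3$ in Theorems \ref{main} and \ref{inverse} can be lowered. If Theorem \ref{main} held for $\#E\geq q^{d/2+\eps}$ and every $\eps>0$, then Theorem \ref{lower} and Proposition \ref{flatexample} would give $\tau(d,s)=\max\{d/2,(d+1)/(8s)\}$ for odd $d$ and all $s\leq1/4+3/(4d)$. Theorem \ref{lower} shows that no such extension is possible below $q^{d/2}$.

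Finally, Propositions \ref{cone} and \ref{lie} both require a proper subfield. They leave open the possibility that \eqref{conj} is correct when $q$ is restricted to primes.

\end{document}
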